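\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Ass}{\mathsf{Assoc}}
\newcommand{\Pois}{\mathsf{Pois}}
\newcommand{\JL}{\mathsf{JL}}
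\newcommand{\op}{\mathsf{op}}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Rotations of a Coulomb branch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, with complex coefficients, each Braverman--Finkelberg--Nakajima Coulomb branch is the cohomology of an oriented 3-disk algebra.
More precisely, we construct an $\SO(3)$-framed $\cE_3$-algebra whose $\SO(2)$-homotopy fixed points recover the quantized Coulomb branch.
This follows from a criterion in characteristic zero: a complete graded quantization arises from an oriented 3-disk algebra if and only if it is self-dual.
The criterion also yields a finite-dimensional $\cE_3$-algebra that admits an $\SO(2)$-framing but no $\SO(3)$-framing.
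\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper lifts each \bit{Coulomb branch} to an \bit{oriented 3-disk algebra}.
The Coulomb branch of a complex connected reductive group $G$ and a finite-dimensional representation $N$ is the graded Poisson algebra $P(G,N)$ of Braverman--Finkelberg--Nakajima~\cite{BFN}.\footnote{We use this name for the ring of functions rather than for its spectrum. We grade it by the negative of homological degree.}
An oriented 3-disk algebra is an $\SO(3)$-framed $\cE_3$-algebra in chain complexes.\footnote{For $\Gamma\subset \SO(3)$, a \bit{$\Gamma$-framing} of an $\cE_3$-algebra is a homotopy fixed point structure for the action of $\Gamma$ that rotates the little 3-disks operad.}

The Coulomb branch is meant to be the algebra of local operators in a topological field theory on oriented 3-manifolds.
It is therefore expected to be the cohomology of an oriented 3-disk algebra, and its quantization is expected to arise from equivariance for rotations about an axis (see~\cite{BBBDN} and~\cite{Te}).
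However, the definition in~\cite{BFN} depends on a splitting $\RR^3=\CC\times\RR$.
The plane is an algebraic curve, while the line records the order of convolution.
Rotations that mix the two are invisible.
We ask whether an oriented 3-disk algebra with the expected properties nevertheless exists.

Fix a field $\Bbbk$ of characteristic zero.
A \bit{Poisson algebra} will be unital, graded in even degrees, with bracket of degree $-2$.
A \bit{quantization} of a Poisson algebra $P$ is a unital associative $\Bbbk[\hbar]$-algebra $A$, graded in even degrees with $|\hbar|=2$, such that $\hbar$ is not a zero divisor, $A/\hbar=P$, and $\hbar^{-1}(ab-ba)$ reduces to the bracket.
Its \bit{completion} $\widehat{A}$ is the degreewise limit of the quotients $A/\hbar^n$.\footnote{If the grading of $A$ is bounded below, then $\widehat A=A$.}
A \bit{self-duality} of $A$ is a degree-preserving $\Bbbk$-linear map $s\colon A\to A$ such that
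\[
s(ab)=s(b)s(a)~,\qquad s^2=\mathsf{id}~,\qquad s(\hbar)=-\hbar~,\qquad s(a)\equiv a \pmod{\hbar}~.
\]
A quantization is \bit{self-dual} if it admits a self-duality.\footnote{Compare~\cite{Pr}. Such quantizations are also called \emph{even}, as in~\cite{ES}.}

\begin{example}
\label{ex.intro}
The following are quantizations.
\begin{enumerate}
\item
Let $\mathfrak g$ be a Lie algebra, placed in degree 2.
The algebra generated by $\mathfrak g$ subject to $ab-ba=\hbar[a,b]$ quantizes $\mathsf{Sym}(\mathfrak g)$.
It has a self-duality that fixes $\mathfrak g$.

\item
Let $X$ be a smooth affine variety.
The Rees algebra of differential operators on half-densities quantizes functions on $T^\ast X$.
Formal adjoints supply a self-duality.

\item
Let $M_n$ be the algebra of $n\times n$ matrices.
The subalgebra $\Bbbk\oplus \hbar M_n[\hbar]\subset M_n[\hbar]$ quantizes $\Bbbk\oplus\mathfrak{sl}_n$.
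Here $\mathfrak{sl}_n$ is a square-zero ideal in degree 2, and the Poisson bracket is its Lie bracket.

\item
The \bit{quantized Coulomb branch} $A(G,N)$ of~\cite{BFN} quantizes $P(G,N)$.
We recall it in~\S\ref{sec.coulomb}.
\end{enumerate}
\end{example}

Let $\cA$ be an $\SO(2)$-framed $\cE_3$-algebra whose cohomology lies in even degrees.
Multiplication along the axis of rotation makes
\[
\sQ(\cA)~:=~H^\ast\bigl(\cA^{h\SO(2)}\bigr)
\]
a complete quantization of $H^\ast(\cA)$ (Corollary~\ref{t.necessary}).
Here is our main result.
The word \emph{pure} refers to a weight grading in which degree $2w$ cohomology has weight $w$ (Definition~\ref{d.pure}).

\begin{theorem}
\label{t.main}
Let $\Bbbk=\CC$.
For each pair $(G,N)$ there is an oriented 3-disk algebra $\cA(G,N)$ with the following properties.
\begin{enumerate}
\item
Its cohomology is the Poisson algebra $P(G,N)$.

\item
The quantization $\sQ\bigl(\cA(G,N)\bigr)$ is the completion of $A(G,N)$.

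\item
It is pure, and each pure oriented 3-disk algebra satisfying~(2) is equivalent to it.

\item
Each pure $\SO(2)$-framed $\cE_3$-algebra satisfying~(2) is equivalent to its restriction.
In particular, the framing of such an algebra extends to $\SO(3)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{t.main} is assembled in~\S\ref{sec.final} from the next two results.
The first determines exactly which quantizations come from oriented 3-disk algebras.

\begin{theorem}
\label{t.realize}
Let $A$ be a complete quantization.
\begin{enumerate}
\item
There is an $\SO(2)$-framed $\cE_3$-algebra $\cA$, with even cohomology, such that $\sQ(\cA)\cong A$.

\item
There is an oriented 3-disk algebra $\cA$, with even cohomology, such that $\sQ(\cA)\cong A$ if and only if $A$ is self-dual.
\end{enumerate}
\end{theorem}

\begin{prop}
\label{t.selfdual}
Each quantized Coulomb branch $A(G,N)$ is self-dual.
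\end{prop}

The topological input to Theorem~\ref{t.realize} is equivariant formality of the little disks operad.
Write $H^\ast(\sB\SO(3))=\Bbbk[p]$, where $p$ is the first Pontryagin class.

\begin{theorem}[\cite{KW}, \cite{BCH}]
\label{t.formal}
The operad $\bigl\{C_\ast(\cE_3(r))^{h\SO(3)}\bigr\}_{r\geq 1}$ in the derived $\infty$-category of $\Bbbk[p]$-modules is equivalent to its cohomology.
\end{theorem}

\begin{remark}
We indicate the relation to earlier work.
\begin{enumerate}
\item
That circle equivariance quantizes an $\cE_3$-algebra is explained in~\cite{BBBDN}.
Butson~\cite{Bu} develops this at the level of operads, and gives the Coulomb branch an equivariant factorization structure on $\CC\times\RR$.
Theorem~\ref{t.realize}(1) is a form of this known correspondence.
Our concern is the passage from $\SO(2)$ to $\SO(3)$.

\item
For $N=0$, the Coulomb branch is an equivariant homology of a double loop space, and its $\cE_3$-structure has a topological origin (see~\cite{Te}).
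For general $N$ we know of no earlier construction of an $\SO(3)$-framing.

\item
The proof of Proposition~\ref{t.selfdual} uses a quantum version of Teleman's description of $P(G,N)$ in terms of $P(G,0)$~\cite{Te}; see~\cite{Cr} for related descriptions.
The anti-involution itself is of a familiar kind.
What we need is its exact normalization, for all $(G,N)$.
\end{enumerate}
\end{remark}

\begin{remark}
Factorization homology~\cite{AF} with coefficients in $\cA(G,N)$ assigns a chain complex to each oriented 3-manifold $M$, with an action of the topological group of orientation-preserving diffeomorphisms of $M$.
With only an $\SO(2)$-framing, this construction would depend on a nowhere vanishing vector field on $M$.
\end{remark}

\begin{remark}
Theorem~\ref{t.main} has two limitations.
First, it concerns characteristic zero only; we prove nothing about integral coefficients.
Second, $\cA(G,N)$ is built from $A(G,N)$ through formality, not from chain-level correspondences.
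Parts~(3) and~(4) identify it with any other construction that is pure in our sense, but we do not verify purity for any sheaf-theoretic construction.
\end{remark}

\subsection{The case of abelian gauge theory}

Let $G=\CC^\times$ act on $N=\CC^d$ by scaling.
Then $A(G,N)$ is generated by $w,x,y$ subject to
\[
xw=(w+\hbar)x~,\quad yw=(w-\hbar)y~,\quad xy=\bigl(w+\tfrac{\hbar}{2}\bigr)^d~,\quad yx=\bigl(w-\tfrac{\hbar}{2}\bigr)^d~.
\]
The self-duality fixes the three generators.
It records the half-turn of $\RR^3$ that reverses the axis: this reverses the order of multiplication, and also the orientation of the plane.

The associative product depends on a direction along the axis, so it does not survive to the $\SO(3)$-fixed points.
The operations that do survive are
\begin{equation}
\label{e.jordan}
a\circ b:=\frac{ab+ba}{2}
\qquad\text{and}\qquad
\{a,b\}:=\frac{ab-ba}{\hbar}~.
\end{equation}
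Observe that $x\circ y$ and $\{x,y\}$ are polynomials in $w$ and $\hbar^2=p$.
For $d=2$,
\[
x\circ y=w^2+\frac{p}{4}
\qquad\text{and}\qquad
\{x,y\}=2w~.
\]
So the Pontryagin class is the parameter that smooths the singularity $xy=w^2$.

\subsection{A framing that does not extend}

Restriction from $\sB\SO(3)$ to $\sB\SO(2)$ is injective on rational cohomology.
One might therefore expect the existence of an $\SO(3)$-framing to be detected by $\SO(2)$.
It is not, as we show in~\S\ref{sec.final}.\footnote{Square-zero Poisson algebras of this type were used by Mathieu~\cite{Ma} to obstruct quantization.}

\begin{cor}
\label{t.counter}
Let $n\geq 3$.
There is an $\SO(2)$-framed $\cE_3$-algebra whose cohomology is the Poisson algebra $\Bbbk\oplus\mathfrak{sl}_n$.
No $\cE_3$-algebra with this cohomology admits an $\SO(3)$-framing.
\end{cor}

\begin{notation}
The following is in force throughout.
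\begin{itemize}
\item
Gradings are cohomological, and chains have coefficients in $\Bbbk$.

\item
$\Mod_R$ is the derived $\infty$-category of a commutative differential graded algebra $R$.

\item
$\SO(2)\subset\SO(3)$ is the group of rotations about the third axis, and $\sO(2)\subset\SO(3)$ is its normalizer.

\item
$(\Gamma,t)$ is either $(\SO(2),\hbar)$ or $(\SO(3),p)$, where $\hbar$ is the Euler class.
So $C^\ast(\sB\Gamma)\simeq\Bbbk[t]$ as commutative algebras, and $p$ restricts to $\hbar^2$.

\item
For $M\in\Mod_{\Bbbk[t]}$, the cofiber of multiplication by $t^n$ is $M/t^n$.
The module $M$ is \bit{complete} if $M\simeq\lim_n M/t^n$.
\end{itemize}
\end{notation}

\section{Equivariant operations on 3-disk algebras}

\subsection{Framings}

\begin{convention}
Our operads have no operations of arity zero.
We treat units as a property.
By Theorem~5.4.4.5 of~\cite{HA}, unital $\cE_3$-algebras in $\Mod_\Bbbk$ form a subcategory of the nonunital ones.
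It consists of the algebras whose cohomology has a unit, and the morphisms that preserve this unit.
This identification is $\SO(3)$-equivariant, so it persists to homotopy fixed points.
\end{convention}

Let $\Loc(\sB\Gamma):=\mathsf{Fun}(\sB\Gamma,\Mod_\Bbbk)$, with its pointwise tensor product.
Rotation of little disks makes $C_\ast(\cE_3)$ an operad in $\Loc(\sB\Gamma)$.

\begin{definition}
A \bit{$\Gamma$-framed $\cE_3$-algebra} is an object of
\[
\Alg_{C_\ast(\cE_3)}\bigl(\Loc(\sB\Gamma)\bigr)
~\simeq~
\Alg_{\cE_3}(\Mod_\Bbbk)^{h\Gamma}
\]
whose cohomology has a unit.
\end{definition}

Equivalently, this is a unital algebra over the semidirect product $\cE_3\rtimes\Gamma$ (see~\cite{SW} and \S5.4.2 of~\cite{HA}).

\subsection{Homotopy fixed points}

The endomorphism algebra of the unit of $\Loc(\sB\Gamma)$ is $\Bbbk[t]$.
There results an adjunction
\begin{equation}
\label{e.adj}
\sL_\Gamma\colon \Mod_{\Bbbk[t]}~\rightleftarrows~\Loc(\sB\Gamma)\colon(-)^{h\Gamma}
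\end{equation}
whose left adjoint is symmetric monoidal.
The underlying complex of $\sL_\Gamma(M)$ is $M/t$.
The next three lemmas are standard; we include their short proofs.

\begin{lemma}
\label{t.local}
The right adjoint in~(\ref{e.adj}) is fully faithful.
Its image consists of the complete modules, and the unit of the adjunction is completion.
\end{lemma}

\begin{proof}
Let $x\colon\ast\to\sB\Gamma$ be the base point, and let $d=|t|$.
The group $\Gamma$ has the rational cohomology of a $(d-1)$-sphere, and $\sB\Gamma$ is simply connected.
So $x_\ast\Bbbk$ is the cofiber of a morphism $\Bbbk[-d]\to\Bbbk$ in $\Loc(\sB\Gamma)$.
This morphism is a scalar multiple of $t$.
The scalar is nonzero because $(x_\ast\Bbbk)^{h\Gamma}\simeq\Bbbk$.

Let $V\in\Loc(\sB\Gamma)$.
Because $\Gamma$ is a finite complex, $V\otimes x_\ast\Bbbk\simeq x_\ast x^\ast V$.
Taking homotopy fixed points gives $V^{h\Gamma}/t\simeq x^\ast V$.
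This says that the counit is an equivalence, so the right adjoint is fully faithful.

The kernel of $\sL_\Gamma$ consists of the modules on which $t$ is invertible.
The image of the right adjoint is the right orthogonal of this kernel, which consists of the complete modules.
\end{proof}

\begin{lemma}
\label{t.even}
Let $M\in\Mod_{\Bbbk[t]}$ be complete, and suppose $H^\ast(M/t)$ lies in even degrees.
Then $H^\ast(M)$ lies in even degrees, has no $t$-torsion, and is degreewise $t$-adically complete.
Furthermore, $H^\ast(M)/t= H^\ast(M/t)$.
\end{lemma}

\begin{proof}
By induction on $n$, each $H^\ast(M/t^n)$ is even and each map $H^\ast(M/t^{n+1})\to H^\ast(M/t^n)$ is surjective.
So $H^\ast(M)=\lim_n H^\ast(M/t^n)$ is even.
The long exact sequence for multiplication by $t^n$ now shows that $t^n$ is injective on $H^\ast(M)$, with cokernel $H^\ast(M/t^n)$.
\end{proof}

For $V\in\Loc(\sB\sO(2))$, the group $\sO(2)/\SO(2)$ acts on $H^\ast(V^{h\SO(2)})$.
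Denote this involution by $\sigma$.
It is natural in $V$ and compatible with tensor products.
It satisfies $\sigma(\hbar)=-\hbar$.

\begin{lemma}
\label{t.descent}
For $V\in\Loc(\sB\SO(3))$, restriction defines an equivalence
\[
\Bbbk[\hbar]\underset{\Bbbk[p]}\otimes V^{h\SO(3)}
\xrightarrow{~\simeq~}
V^{h\SO(2)}~.
\]
On cohomology, $\sigma$ corresponds to the involution $\hbar\mapsto-\hbar$ of the first factor.
\end{lemma}

\begin{proof}
Both sides are complete, since $\Bbbk[\hbar]$ is finite free over $\Bbbk[p]$.
By Lemma~\ref{t.local}, the reduction of this map modulo $\hbar$ is the identity map of the underlying complex of $V$.
So the map is an equivalence.
Restriction factors through $V^{h\sO(2)}$, so its image on cohomology is fixed by $\sigma$.
\end{proof}

\begin{remark}
In particular, $H^\ast(V^{h\SO(3)})$ is the space of $\sigma$-invariants.
This reflects the rational acyclicity of $\SO(3)/\sO(2)=\RR\mathbb{P}^2$.
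\end{remark}

\subsection{The operad of equivariant operations}

The functor $(-)^{h\Gamma}$ is lax symmetric monoidal.
It therefore defines an operad in $\Mod_{\Bbbk[t]}$, and its cohomology:
\[
\cO_\Gamma:=C_\ast(\cE_3)^{h\Gamma}
\qquad\text{and}\qquad
\sH_\Gamma:=H^\ast(\cO_\Gamma)~.
\]
For each $\Gamma$-framed $\cE_3$-algebra $\cA$, the graded module $H^\ast(\cA^{h\Gamma})$ is an $\sH_\Gamma$-algebra.

\begin{observation}
\label{t.free}
By~\cite{Co}, the homology of $\cE_3$ is the Poisson operad $\Pois$, with bracket of degree $-2$.
This operad is even, is generated in arity 2, and has dimension $r!$ in arity $r$.
By Lemmas~\ref{t.local} and~\ref{t.even}, $\sH_\Gamma(r)$ is a free graded $\Bbbk[t]$-module of rank $r!$, and $\sH_\Gamma/t=\Pois$.
\end{observation}

The disks centered on the third axis form a suboperad $\cE_1\subset\cE_3$.
It is preserved by $\sO(2)$ and fixed by $\SO(2)$.
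This gives a morphism of operads
\begin{equation}
\label{e.axis}
\Ass\otimes\Bbbk[\hbar]\longrightarrow\sH_{\SO(2)}~.
\end{equation}
Let $\mu$ and $\mu^{\op}$ be the images of the two binary products.

\begin{lemma}
\label{t.circle}
The morphism~(\ref{e.axis}) is an isomorphism after inverting $\hbar$.
It identifies $\sH_{\SO(2)}$ with the $\Bbbk[\hbar]$-linear suboperad of $\Ass\otimes\Bbbk[\hbar^{\pm1}]$ generated by
\[
\mu
\qquad\text{and}\qquad
\beta:=\hbar^{-1}(\mu-\mu^{\op})~.
\]
Modulo $\hbar$, these are the product and the bracket of $\Pois$.
Furthermore, $\sigma(\mu)=\mu^{\op}$.
\end{lemma}

\begin{proof}
The space $\cE_3(2)$ is equivariantly equivalent to the 2-sphere, and $\mu$ and $\mu^{\op}$ are the classes of its poles.
Let $\beta'$ be the equivariant fundamental class.
It spans $\sH_{\SO(2)}(2)$ in degree $-2$ and reduces to the bracket.
The two poles agree modulo $\hbar$, so $\mu-\mu^{\op}=c\hbar\beta'$ for some $c\in\Bbbk$.

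Apply equivariant Poincar\'e duality to this equation, and restrict to the first pole.
The left side becomes the Euler class $\pm\hbar$ of the tangent plane, and the right side becomes $c\hbar$.
We orient the sphere so that $c=1$.
Then $\beta'=\beta$.

By Observation~\ref{t.free} and the graded Nakayama lemma, $\mu$ and $\beta$ generate $\sH_{\SO(2)}$.
So~(\ref{e.axis}) is surjective after inverting $\hbar$.
In arity $r$ it is then a surjection between free modules of rank $r!$, hence an isomorphism.
Finally, the nontrivial component of $\sO(2)$ reverses the axis, so it exchanges the poles.
\end{proof}

\begin{cor}
\label{t.necessary}
Let $\cA$ be an $\SO(2)$-framed $\cE_3$-algebra with even cohomology.
The product $\mu$ makes $\sQ(\cA)$ a complete quantization of $H^\ast(\cA)$.
If the framing extends to $\SO(3)$, then $\sigma$ is a self-duality of $\sQ(\cA)$.
\end{cor}

\begin{proof}
The first statement follows from Lemmas~\ref{t.even} and~\ref{t.circle}.\footnote{For the unit: by completeness, the unit of $H^\ast(\cA)$ lifts to an idempotent. Multiplication by this idempotent, on either side, is invertible and so is the identity.}
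For the second, $\sigma$ reverses products because $\sigma(\mu)=\mu^{\op}$.
It is the identity modulo $\hbar$ by Lemma~\ref{t.descent}.
\end{proof}

The following structure goes back to Grgin--Petersen~\cite{GP}.

\begin{definition}
The \bit{Jordan--Lie operad} $\JL$ is the operad in graded $\Bbbk[p]$-modules generated by a commutative operation $\circ$ of degree $0$ and a Lie bracket $\{-,-\}$ of degree $-2$, subject to
\begin{align}
\nonumber
\{a,b\circ c\}&=\{a,b\}\circ c+b\circ\{a,c\}~,
\\
\label{e.assoc}
(a\circ b)\circ c-a\circ(b\circ c)&=\frac{p}{4}\,\{b,\{a,c\}\}~.
\end{align}
\end{definition}

\begin{lemma}
\label{t.JL}
The formulas~(\ref{e.jordan}) define an isomorphism $\JL\cong\sH_{\SO(3)}$.
\end{lemma}

\begin{proof}
The operations $\frac12(\mu+\mu^{\op})$ and $\beta$ are fixed by $\sigma$.
By Lemma~\ref{t.descent}, they lie in $\sH_{\SO(3)}\subset\sH_{\SO(2)}$.
By Lemma~\ref{t.circle}, the relations can be checked in $\Ass\otimes\Bbbk[\hbar^{\pm1}]$.
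There the Jacobi and Leibniz identities are clear.
Four times the left side of~(\ref{e.assoc}) is
\[
bac+cab-acb-bca~=~[b,[a,c]]~=~\hbar^2\{b,\{a,c\}\}~.
\]
So we have a morphism $\JL\to\sH_{\SO(3)}$.
Modulo $p$, it is the identity morphism of $\Pois$.

In each arity both modules are bounded below, so the morphism is surjective by the graded Nakayama lemma.
The target is free, so the kernel $K$ satisfies $K=pK$.
Hence $K=0$.
\end{proof}

\section{Self-duality of Coulomb branches}
\label{sec.coulomb}

This section proves Proposition~\ref{t.selfdual}.
Here $\Bbbk=\CC$.
We embed $A(G,N)$ in an algebra of difference operators, write down an anti-involution of that algebra, and show that it preserves the image.

\subsection{Difference operators}

Recall from~\cite{BFN} that $A(G,N)$ is the convolution algebra on the $G[[z]]\rtimes\CC^\times$-equivariant Borel--Moore homology of
\[
\cR:=\bigl\{[g,v]\in G((z))\underset{G[[z]]}\times N[[z]]~\big|~gv\in N[[z]]\bigr\}~.
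\]
The group $\CC^\times$ rotates loops, with equivariant parameter $\hbar$.
Following the convention of~\cite{BFN}, it also acts on $N$ with weight $\frac12$.
Imposing equivariance for the scaling of $N$ as well gives a $\CC[\hbar,m]$-algebra $A^m(G,N)$, with $|m|=2$, for which
\[
A^m(G,N)/m~=~A(G,N)~.
\]

\begin{notation}
Fix a maximal torus of $G$, with Lie algebra $\mathfrak t$, coweight lattice $\Lambda$, and Weyl group $W$.
Fix a system of positive roots.
\begin{itemize}
\item
$S:=\CC[\mathfrak t][\hbar,m]$, and $S'$ is obtained from $S$ by inverting $\alpha+j\hbar$ for each root $\alpha$ and each $j\in\ZZ$.

\item
$D:=\bigoplus_{\lambda\in\Lambda}S'u^\lambda$ is the graded algebra in which $|u^\lambda|=0$, the elements $\hbar$ and $m$ are central, and
\[
u^\lambda u^\nu=u^{\lambda+\nu}~,\qquad
u^\lambda\xi=\bigl(\xi+\xi(\lambda)\hbar\bigr)u^\lambda
\qquad(\xi\in\mathfrak t^\ast)~.
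\]
We write $y=\sum_\lambda y_\lambda u^\lambda$ for $y\in D$.

\item
With $\xi$ running over the weights of $N$, counted with multiplicity,
\[
e_\lambda:=\prod_{\xi}~\prod_{\xi(\lambda)\leq j<0}\Bigl(\xi+m+\bigl(j+\tfrac12\bigr)\hbar\Bigr)~\in S~.
\]

\item
$c_\lambda\in S$ is the equivariant Euler class of the tangent space at $z^\lambda$ to its $G[[z]]$-orbit in the affine Grassmannian.
It is a unit in $S'$.

\item
$\pi_+:=\frac{1}{|W|}\sum_w w$ and $\pi_-:=\frac{1}{|W|}\sum_w\sgn(w)w$ and $\Delta:=\prod_{\alpha>0}\alpha$.

\item
The \bit{affine nil-Hecke algebra} $\cN\subset D\rtimes W$ is generated by $S$, the elements $u^\lambda$, the group $W$, and the elements
\[
\partial_{\alpha,j}:=(\alpha+j\hbar)^{-1}\bigl(1-u^{j\alpha^\vee}r_\alpha\bigr)~,
\]
where $r_\alpha\in W$ is the reflection in the root $\alpha$ and $j\in\ZZ$.
\end{itemize}
\end{notation}

We use the following known facts.
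Parts~(1)--(3) are the abelianization of \S\S4--6 of~\cite{BFN}.
Part~(4) is the Kostant--Kumar description of the equivariant homology of the affine Grassmannian (\cite{KK}; see also~\cite{Gi}).

\begin{theorem}
\label{t.BFN}
There are inclusions of graded $\CC[\hbar,m]$-algebras
\[
A^m(G,N)~\subset~A^m(G,0)~\subset~D^W
\]
with the following properties.
\begin{enumerate}
\item
The induced map $A^m(G,N)/\hbar\to D/\hbar$ is injective.

\item
For $y\in A^m(G,N)$ and $\lambda\in\Lambda$, the coefficient $y_\lambda$ lies in $e_\lambda S'$.

\item
Let $\lambda$ be dominant, with stabilizer $W_\lambda$.
If $y\in A^m(G,N)$ and $\lambda$ is maximal among the dominant $\nu$ with $y_\nu\neq0$, then $y_\lambda\in e_\lambda c_\lambda^{-1}S^{W_\lambda}$.
Conversely, each element of $e_\lambda c_\lambda^{-1}S^{W_\lambda}$ equals $y_\lambda$ for some $y\in A^m(G,N)$ such that $y_\nu=0$ for all dominant $\nu\not\leq\lambda$.

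\item
An element $y\in D^W$ lies in $A^m(G,0)$ if and only if $y\pi_+\in\cN$.
\end{enumerate}
\end{theorem}

\begin{remark}
The first inclusion is Gysin restriction to the zero section.
The second is localization to the torus-fixed points, under which the class of $z^\lambda$ corresponds to $u^\lambda$.
Parts~(1)--(3) come from the paving of $\cR$ by vector bundles over Schubert cells, whose tangent weights are of the form $\alpha+j\hbar$.
The polynomial $e_\lambda$ is the Euler class of $z^\lambda N[[z]]/(z^\lambda N[[z]]\cap N[[z]])$.
\end{remark}

The next lemma is the reason for introducing $m$.

\begin{lemma}
\label{t.divisible}
An element $y\in A^m(G,0)$ lies in $A^m(G,N)$ if and only if $y_\lambda\in e_\lambda S'$ for each $\lambda\in\Lambda$.
\end{lemma}

\begin{proof}
Necessity is Theorem~\ref{t.BFN}(2).
For sufficiency, let $Z$ be the set of dominant coweights that are bounded above by some dominant $\nu$ with $y_\nu\neq0$.
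This set is finite, and we induct on its cardinality.
If it is empty then $y=0$, because $y$ is $W$-invariant.

Otherwise, let $\lambda\in Z$ be maximal.
Theorem~\ref{t.BFN}(3), applied to the zero representation, gives $y_\lambda=c_\lambda^{-1}f$ with $f\in S^{W_\lambda}$.
By hypothesis, $f\in e_\lambda S'$.
Each linear factor of $e_\lambda$ involves $m$, so it is coprime to each element inverted in $S'$.
Therefore $f\in e_\lambda S$.
Since $e_\lambda$ is $W_\lambda$-invariant, $f\in e_\lambda S^{W_\lambda}$.

Theorem~\ref{t.BFN}(3) now supplies $y'\in A^m(G,N)$ with $y'_\lambda=y_\lambda$, and with $y'_\nu=0$ for all dominant $\nu\not\leq\lambda$.
The difference $y-y'$ satisfies the hypothesis, and its set $Z$ is smaller.
\end{proof}

\subsection{The anti-involution}

\begin{observation}
\label{t.tau}
Inspecting relations shows that $D\rtimes W$ has an anti-involution $\tau$ given by
\[
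\tau(\xi)=\xi~,\quad \tau(m)=m~,\quad \tau(\hbar)=-\hbar~,\quad \tau(u^\lambda)=u^\lambda~,\quad \tau(w)=\sgn(w)w^{-1}~.
\]
It preserves $\cN$.
Indeed, conjugation by $u^{-j\alpha^\vee}r_\alpha$ negates $\alpha-j\hbar$, so
\[
\tau(\partial_{\alpha,j})
~=~
\bigl(1+u^{-j\alpha^\vee}r_\alpha\bigr)(\alpha-j\hbar)^{-1}
~=~
\partial_{\alpha,-j}~.
\]
\end{observation}

\begin{proof}[Proof of Proposition~\ref{t.selfdual}]
Define
\[
s\colon D\longrightarrow D~,\qquad s(y):=\Delta^{-1}\tau(y)\Delta~.
\]
This is a degree-preserving anti-automorphism.
It is an involution because $\tau(\Delta)=\Delta$.
It fixes $m$, negates $\hbar$, and preserves $D^W$.
It induces the identity on the commutative ring $D/\hbar$.

We first show that $s$ preserves $A^m(G,0)$.
Let $y\in A^m(G,0)$.
By Theorem~\ref{t.BFN}(4) and Observation~\ref{t.tau},
\[
\pi_-\tau(y)~=~\tau(y\pi_+)~\in~\cN~.
\]
The element $\Delta^{-1}\pi_-$ also lies in $\cN$: it is $|W|^{-1}$ times the Demazure operator of the longest element of $W$.
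Now $\Delta\pi_+=\pi_-\Delta$, and $\tau(y)$ commutes with $W$.
Therefore
\[
s(y)\pi_+~=~(\Delta^{-1}\pi_-)\cdot(\pi_-\tau(y))\cdot\Delta~\in~\cN~.
\]
So $s(y)\in A^m(G,0)$, by Theorem~\ref{t.BFN}(4).

We next show that $s$ preserves $A^m(G,N)$.
Fix $\lambda\in\Lambda$.
Let $f\mapsto f^\dagger$ be the automorphism of $S'$ given by $\xi\mapsto\xi+\xi(\lambda)\hbar$ and $\hbar\mapsto-\hbar$ and $m\mapsto m$.
Then
\[
s(fu^\lambda)~=~\frac{\Delta^\dagger}{\Delta}\,f^\dagger\,u^\lambda~,
\]
and $\Delta^\dagger/\Delta$ is a unit in $S'$.
On a linear factor of $e_\lambda$,
\[
\Bigl(\xi+m+\bigl(j+\tfrac12\bigr)\hbar\Bigr)^\dagger
~=~
\xi+m+\bigl(j'+\tfrac12\bigr)\hbar~,
\qquad\text{where } j'=\xi(\lambda)-1-j~.
\]
The assignment $j\mapsto j'$ permutes the integers in the interval $[\xi(\lambda),-1]$.
So $e_\lambda^\dagger=e_\lambda$, and $s$ preserves $e_\lambda S'u^\lambda$.
By Lemma~\ref{t.divisible}, $s$ preserves $A^m(G,N)$.

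By Theorem~\ref{t.BFN}(1), $s$ induces the identity on $A^m(G,N)/\hbar$.
Since $s$ fixes $m$, it descends to a self-duality of $A(G,N)$.
\end{proof}

\section{Proof of main results}

\subsection{An algebraic model for oriented 3-disk algebras}

\begin{remark}
We explain how Theorem~\ref{t.formal} is read off from its sources.
Both concern cochains on the Borel constructions $\cE_3(r)_{h\SO(3)}$.
These form a cooperad, up to homotopy, of perfect $\Bbbk[p]$-modules.
Its $\Bbbk[p]$-linear dual is $\cO_{\SO(3)}$.
Formality over $\mathbb Q$, compatibly with cup products, is the main theorem of~\cite{BCH}.

Over $\RR$, which suffices for Theorem~\ref{t.main}, formality also follows from the model in~\cite{KW}.
That model is Kontsevich's graph cooperad tensored with $\RR[p]$.
Its differential is deformed by a linear combination of the terms $p^j\theta_{2j+1}$, where $\theta_{2j+1}$ is the graph with two vertices joined by $2j+1$ edges.
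Give $p$ weight 2, each edge weight 1, and each internal vertex weight $-1$.
The differential preserves weight, and cohomology in weight $w$ lies in degree $2w$.
Truncating the weight $w$ summand at degree $2w$ gives the required equivalence.
\end{remark}

Using Theorem~\ref{t.formal}, fix an equivalence $\cO_{\SO(3)}\simeq\sH_{\SO(3)}$ that induces the identity on cohomology.
By Lemma~\ref{t.descent}, its base change to $\Bbbk[\hbar]$ is such an equivalence for $\SO(2)$.
So, for both choices of $\Gamma$, we have compatible equivalences
\begin{equation}
\label{e.formal}
\cO_\Gamma~\simeq~\sH_\Gamma~.
\end{equation}

\begin{theorem}
\label{t.model}
Through~(\ref{e.formal}), homotopy fixed points define a fully faithful functor
\[
(-)^{h\Gamma}\colon
\Alg_{C_\ast(\cE_3)}\bigl(\Loc(\sB\Gamma)\bigr)
\longrightarrow
\Alg_{\sH_\Gamma}(\Mod_{\Bbbk[t]})~.
\]
Its image consists of the complete algebras, and its left adjoint lifts $\sL_\Gamma$.
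In particular, an oriented 3-disk algebra is equivalent to a complete $\JL$-algebra $M$ in $\Mod_{\Bbbk[p]}$ for which $H^\ast(M/p)$ has a unit.
\end{theorem}

\begin{proof}
Because $\sL_\Gamma$ is symmetric monoidal, the adjunction~(\ref{e.adj}) lifts to an adjunction between $\cO_\Gamma$-algebras and $\sL_\Gamma(\cO_\Gamma)$-algebras.
By Lemma~\ref{t.local}, the counit $\sL_\Gamma(\cO_\Gamma)\to C_\ast(\cE_3)$ is an equivalence of operads.
The unit and counit of the lifted adjunction are computed on underlying objects, where equivalences are detected.
So the first two assertions follow from Lemma~\ref{t.local}.
The last follows from Lemma~\ref{t.JL}.
\end{proof}

\subsection{Proof of Theorem~\ref{t.realize}}

We regard each graded $\Bbbk[t]$-module as an object of $\Mod_{\Bbbk[t]}$ with zero differential.
This assignment is lax symmetric monoidal, so it carries $\sH_\Gamma$-algebras to $\sH_\Gamma$-algebras.

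\begin{observation}
\label{t.plus}
Let $A$ be a quantization.
\begin{enumerate}
\item
The submodule $A\subset A[\hbar^{-1}]$ is closed under $\mu$ and $\beta$.
By Lemma~\ref{t.circle}, it is an $\sH_{\SO(2)}$-algebra.

\item
Let $s$ be a self-duality of $A$.
Its fixed submodule $A^s$ is closed under the operations~(\ref{e.jordan}), so it is a $\JL$-algebra.
If $s(a)=-a$, then $a\equiv-a$ modulo $\hbar$.
So $a=\hbar b$ for a unique $b$, which is fixed by $s$.
Therefore
\[
A~=~A^s\oplus\hbar A^s~=~\Bbbk[\hbar]\underset{\Bbbk[p]}\otimes A^s
\]
as $\sH_{\SO(2)}$-algebras.
\end{enumerate}
\end{observation}

\begin{lemma}
\label{t.construct}
Let $A$ be a quantization of $P$.
\begin{enumerate}
\item
$\sL_{\SO(2)}(A)$ is an $\SO(2)$-framed $\cE_3$-algebra with cohomology $P$, and $\sQ\bigl(\sL_{\SO(2)}(A)\bigr)\cong\widehat A$.

\item
For $s$ a self-duality of $A$, the object $\sL_{\SO(3)}(A^s)$ is an oriented 3-disk algebra whose restriction to $\SO(2)$ is $\sL_{\SO(2)}(A)$.
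\end{enumerate}
\end{lemma}

\begin{proof}
Since $\hbar$ is not a zero divisor, the cofiber of $\hbar^n$ on $A$ is the ordinary quotient.
So the underlying complex of $\sL_{\SO(2)}(A)$ is $P$, and the completion of $A$ in $\Mod_{\Bbbk[\hbar]}$ is $\widehat A$.

By Theorem~\ref{t.model}, the completion map $A\to\sL_{\SO(2)}(A)^{h\SO(2)}$ is a morphism of $\sH_{\SO(2)}$-algebras.
The equivalence~(\ref{e.formal}) is the identity on cohomology, so this morphism carries the product of $A$ to the product $\mu$ of Corollary~\ref{t.necessary}.
It therefore induces an isomorphism of algebras $\widehat A\cong\sQ\bigl(\sL_{\SO(2)}(A)\bigr)$.
Reducing modulo $\hbar$ identifies the cohomology of $\sL_{\SO(2)}(A)$ with $P$ as a Poisson algebra.
In particular, this cohomology has a unit.
This proves~(1).

Restriction along $\sB\SO(2)\to\sB\SO(3)$ carries $\sL_{\SO(3)}(M)$ to $\sL_{\SO(2)}\bigl(\Bbbk[\hbar]\otimes_{\Bbbk[p]}M\bigr)$, symmetric monoidally in $M$.
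So~(2) follows from Observation~\ref{t.plus}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.realize}]
Lemma~\ref{t.construct} gives~(1), as well as the sufficiency of self-duality in~(2).
Corollary~\ref{t.necessary} gives its necessity.
\end{proof}

\subsection{Pure algebras}

Give $\Bbbk[t]$ and $\sH_\Gamma$ a second grading, called \bit{weight}, by placing degree $2w$ in weight $w$.
Let $\Mod^{\sf gr}_{\Bbbk[t]}$ be the derived $\infty$-category of weight-graded modules.
Summing over weights defines a symmetric monoidal functor to $\Mod_{\Bbbk[t]}$, which we omit from the notation.

\begin{definition}
\label{d.pure}
A $\Gamma$-framed $\cE_3$-algebra is \bit{pure} if it is equivalent to $\sL_\Gamma(M)$ for an $\sH_\Gamma$-algebra $M$ in $\Mod^{\sf gr}_{\Bbbk[t]}$ such that, for each $w$, the weight $w$ summand of $H^\ast(M/t)$ lies in degree $2w$.\footnote{This notion is relative to the fixed equivalence~(\ref{e.formal}).}
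\end{definition}

The algebras of Lemma~\ref{t.construct} are pure.
The condition is modeled on the homology of $\cR$, which is spanned by algebraic cycles.

\begin{lemma}
\label{t.conjugate}
Any two self-dualities of a complete quantization $A$ are conjugate by a $\Bbbk[\hbar]$-linear automorphism that is the identity modulo $\hbar$.
\end{lemma}

\begin{proof}
Let $s$ and $s'$ be self-dualities.
Then $h:=s's$ is a $\Bbbk[\hbar]$-linear automorphism that is the identity modulo $\hbar$.
It is unipotent on each $A/\hbar^n$.
So $\log h$ converges to a derivation, and $g:=\exp(\frac12\log h)$ is an automorphism with $g^2=h$.
From $shs=h^{-1}$ we obtain $sgs=g^{-1}$.
Therefore $gsg^{-1}=g^2s=s'$.
\end{proof}

\begin{prop}
\label{t.unique}
Let $\cA$ and $\cA'$ be pure $\Gamma$-framed $\cE_3$-algebras.
If $\sQ(\cA)\cong\sQ(\cA')$ as graded $\Bbbk[\hbar]$-algebras, then $\cA\simeq\cA'$.
\end{prop}

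\begin{proof}
Write $\cA\simeq\sL_\Gamma(M)$ as in Definition~\ref{d.pure}.
Completion in $\Mod^{\sf gr}_{\Bbbk[t]}$ is lax symmetric monoidal and does not change $M/t$.
So we may assume that $M$ is complete there.
The argument of Lemma~\ref{t.even}, applied in each weight, shows that the weight $w$ summand of $H^\ast(M)$ lies in degree $2w$.
It also shows that $H^\ast(M)$ is complete and has no $t$-torsion.

Consider the t-structure on $\Mod^{\sf gr}_{\Bbbk[t]}$ in which an object is connective if its weight $w$ cohomology lies in degrees at most $2w$.
Connective objects are closed under tensor products.
The heart is the ordinary symmetric monoidal category of evenly graded $\Bbbk[t]$-modules.
It contains $M$ and each $\sH_\Gamma(r)$.
So $M$ is equivalent, as an $\sH_\Gamma$-algebra, to $H^\ast(M)$.

If $\Gamma=\SO(2)$, then $H^\ast(M)=\sQ(\cA)$.
So $\cA\simeq\sL_{\SO(2)}\bigl(\sQ(\cA)\bigr)$, and the result follows.

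If $\Gamma=\SO(3)$, then $H^\ast(M)=\sQ(\cA)^\sigma$ by Lemma~\ref{t.descent}.
So $\cA\simeq\sL_{\SO(3)}\bigl(\sQ(\cA)^\sigma\bigr)$, and likewise for $\cA'$.
By Lemma~\ref{t.conjugate}, the isomorphism $\sQ(\cA)\cong\sQ(\cA')$ can be chosen to commute with $\sigma$.
It then restricts to an isomorphism of $\JL$-algebras, so $\cA\simeq\cA'$.
\end{proof}

\subsection{Proof of the main theorem}
\label{sec.final}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $s$ be the self-duality of Proposition~\ref{t.selfdual}, and define
\[
\cA(G,N)~:=~\sL_{\SO(3)}\bigl(A(G,N)^s\bigr)~.
\]
Statements~(1) and~(2) are Lemma~\ref{t.construct}.
This algebra and its restriction to $\SO(2)$ are pure by construction.
Statements~(3) and~(4) are then Proposition~\ref{t.unique}, for $\Gamma=\SO(3)$ and $\Gamma=\SO(2)$ respectively.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{t.counter}]
For the first statement, apply Theorem~\ref{t.realize}(1) to Example~\ref{ex.intro}(3).

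For the second, suppose $\cA$ is an oriented 3-disk algebra with cohomology $\Bbbk\oplus\mathfrak{sl}_n$.
By Lemmas~\ref{t.even} and~\ref{t.JL}, $J:=H^\ast(\cA^{h\SO(3)})$ is a $\JL$-algebra that is free over $\Bbbk[p]$, with $J/p=\Bbbk\oplus\mathfrak{sl}_n$.
Because $|p|=4$, the Lie algebra $J^2$ is $\mathfrak{sl}_n$, and $J^4$ is spanned by $p\cdot1$.
So there is a bilinear form $q$ on $\mathfrak{sl}_n$ with $a\circ b=q(a,b)\,p\cdot 1$.
After canceling $p$, the relation~(\ref{e.assoc}) reads
\[
q(a,b)\,c-q(b,c)\,a~=~\tfrac14\,[b,[a,c]]
\qquad(a,b,c\in\mathfrak{sl}_n)~.
\]
Take the elementary matrices $a=E_{12}$, $b=E_{31}$, and $c=E_{23}$.
The right side is $\frac14(E_{33}-E_{11})$, which is not in the span of $a$ and $c$.
This is a contradiction.
\end{proof}

\end{document}
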